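\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{noitemsep,topsep=4pt,parsep=3pt}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=teal]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\crefname{fact}{Fact}{Facts}

\newcommand{\cd}{\mathsf{CD}}
\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hear}{\mathsf{Hear}}
\newcommand{\pull}{\mathsf{Pull}}
\newcommand{\push}{\mathsf{Push}}
\newcommand{\pushmax}{\mathsf{Push}^{\max}}
\newcommand{\share}{\mathsf{Share}}
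\newcommand{\announce}{\mathsf{Announce}}

\title{The Energy Complexity of Minimum Cut Computation\\ in General Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the energy complexity of the $s$--$t$ minimum cut and global minimum cut problems in multi-hop radio networks of arbitrary unknown topology. Here energy is the largest number of rounds in which a device is awake, and message size is unrestricted. If the minimum cut has size $\lambda$, then $\tilde{\Theta}(\min\{\lambda,\epsilon^{-2}\})$ energy is necessary and sufficient for a $(1+\epsilon)$-approximation. In particular, for constant $\epsilon$, both problems can be solved in every network with $\poly\log n$ energy and $\tO(n)$ time. The previous algorithms use $\tO(\sqrt n)$ energy and $\tO(n^{1.5})$ time, and they require bounded genus. Our method also approximates effective resistances with nearly optimal energy. The algorithm grows clusters along low-degree trees. When too many clusters compete for a few vertices, it deletes a random part of them and reweights the others.
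\end{abstract}

\section{Introduction}

A multi-hop \emph{radio network}~\cite{CK85} is a connected undirected graph $G=(V,E)$ whose vertices are devices and whose edges join devices that can hear each other. The devices know $n=|V|$ and the maximum degree $\Delta$. They know nothing else about $G$, not even their own neighbors.

The devices start together and operate in synchronous rounds. In a round, a device transmits, listens, or sleeps. A listener receives a message when exactly one of its neighbors transmits. In the $\cd$ model it can tell several transmitting neighbors from none, and in the $\nocd$ model it cannot. Each device has private random bits. As in~\cite{Chang}, there is no limit on message size or local computation. Our algorithms work in $\nocd$, and our lower bounds hold in $\cd$.

\paragraph{Complexity measures.}
The \emph{time} of an algorithm is its number of rounds. Its \emph{energy} is the maximum, over all devices, of the number of rounds in which the device transmits or listens. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $1/\poly(n)$. A tilde hides factors of $\poly\log n$.

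\subsection{Prior work}

A basic question about this model is which problems can be solved with $\poly\log n$ energy. Broadcast~\cite{CDHHLP}, breadth-first search~\cite{CDHP,DH}, maximal matching~\cite{DGHP}, and maximal independent set~\cite{MIS} can. The diameter cannot: any $(2-\epsilon)$-approximation needs $\Omega(n)$ energy~\cite{CDHP}.

Chang~\cite{Chang} studied cut problems. He proved that the exact $s$--$t$ minimum cut size and the exact global minimum cut size both need $\Omega(n)$ energy in the worst case. For graphs of bounded genus, he computed the global minimum cut size with $\tO(\sqrt n)$ energy and a $(1\pm\epsilon)$-approximate $s$--$t$ minimum cut size with $\tO(\sqrt n+\epsilon^{-O(1)})$ energy. For constant $\epsilon$, both algorithms take $\tO(n^{1.5})$ time. In a general graph one can learn the whole topology with $\tO(\Delta)$ energy and $\tO(n\Delta)$ time~\cite{Chang}. We know of no published $o(n)$-energy algorithm that approximates either cut problem within a constant factor in general graphs.

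Recently, Chang and Guan~\cite{CG} showed how to aggregate one value from every vertex with $\tO(\Delta^*)$ energy, where $\Delta^*$ is the smallest maximum degree of a spanning tree. They also showed that every aggregation schedule needs $\Delta^*$ energy. Even in a planar graph, $\Delta^*$ can be $\Omega(n)$.

\subsection{Our contribution}

\paragraph{Minimum cut.}
We show that cut problems need neither polynomial energy nor any assumption on the topology. In the next two theorems, $\lambda$ denotes either the global minimum cut size or the $s$--$t$ minimum cut size for two designated devices $s,t$. Both theorems hold for both problems.

\begin{theorem}\label{thm:main}
Let $0\le\epsilon\le1$. There is an algorithm in $\nocd$ that, for every network, w.h.p.\ finds a cut of size at most $(1+\epsilon)\lambda$ using
\[
\tO(\min\{\lambda,\epsilon^{-2}\})\text{ energy}\qquad\text{and}\qquad \tO(n\cdot\min\{\lambda,\epsilon^{-2}\})\text{ time}.
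\]
Every vertex learns its side of the cut and a number in $[\lambda,(1+\epsilon)\lambda]$. The algorithm does not need to know $\lambda$.
\end{theorem}

Thus the maximum flow value between two devices can be approximated in any network with polylogarithmic energy. Taking $\epsilon=0$ gives an exact minimum cut with $\tO(\lambda)$ energy. The global minimum cut size is at most the minimum degree, so it can be computed \emph{exactly} with $\poly\log n$ energy and $\tO(n)$ time in every graph with $\tO(n)$ edges. This includes all graphs of bounded genus.

The energy bound is nearly optimal in both parameters.

\begin{theorem}\label{thm:lb}
Let $m$ be sufficiently large, $n\ge 2m+1$, and $0\le\epsilon\le1/40$. Suppose an algorithm in $\cd$ computes a $(1\pm\epsilon)$-approximation of $\lambda$ with probability at least $9/10$ on every $n$-vertex network with $m/8\le\lambda\le m$. Then its energy on these networks is $\Omega(\min\{m/\log m,\epsilon^{-2}\})$.
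\end{theorem}

\paragraph{Many terminals and effective resistance.}
The method applies to any set of terminals, and also to electrical flows.

\begin{theorem}\label{thm:terminals}
Let $0<\epsilon\le 1$ and $T\subseteq V$. Suppose each vertex knows $|T|$ and whether it belongs to $T$. With $\tO(|T|+\epsilon^{-2})$ energy and $\tO(n(|T|+\epsilon^{-2}))$ time in $\nocd$, all vertices can w.h.p.\ learn $(1\pm\epsilon)$-approximations of
\begin{enumerate}
\item the minimum size of a cut separating $A$ from $T\setminus A$, for all $A\subseteq T$, and
\item the effective resistance between $s$ and $t$, for all $s,t\in T$.
\end{enumerate}
\end{theorem}

The lower bound of \cref{thm:lb} also applies to a single effective resistance; see \cref{sec:resistance}.

\paragraph{Our approach.}
There are two obstacles. The first is that a vertex cannot afford to learn its neighbors. In \cref{sec:edges} we construct a cut sparsifier in which each edge is known to one endpoint, and each vertex is responsible for only $\tO(\epsilon^{-2})$ edges.

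The second obstacle is that even a sparse graph may be too expensive to gather in one place. In \cref{sec:partition} we merge clusters while keeping the degrees of their spanning trees small. This process stalls only when many clusters, called \emph{satellites}, have all their neighbors in a much smaller set of \emph{hubs}. The satellites play the role of the low-degree components in~\cite{Chang}. There, bounded genus ensures that all but a few components have at most two neighbors. Here a satellite may have any number of neighbors and may induce a complicated cut function on them.

We show that most satellites can be sampled in the way that edges are sampled in a cut sparsifier: each is deleted or has its weights doubled. A short randomized test finds the few satellites for which this is unsafe. In each phase, a constant fraction of the clusters is merged or deleted in expectation. After $O(\log n)$ phases one cluster remains, and it solves the problem locally.

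\subsection{Additional related work}

Growing low-degree trees by matching clusters to vertices is due to Dinitz, Halld\'orsson, Izumi, and Newport~\cite{DHIN}. Chang and Guan~\cite{CG} implemented it in radio networks. These algorithms raise the degree bound until merging succeeds, whereas we keep the bound fixed and change the graph. Our matching step uses the analysis of parallel iterative matching~\cite{AOST}.

Cut sparsifiers were introduced by Bencz\'ur and Karger~\cite{BK}. Sampling nonterminal vertices to preserve terminal cuts appears in~\cite{AGK,ADKKP}. Jambulapati, Lee, Liu, and Sidford~\cite{JLLS} proved that sums of symmetric submodular functions have sparsifiers of nearly linear size. Their theorem implies that a small reweighted set of satellites exists. We prove a separate sampling lemma, with a condition that can be tested using little energy.

Estimating importance from short paths in random subgraphs is an idea of Kapralov and Panigrahy~\cite{KP}; see also~\cite{KW,BZ}. Repeatedly keeping the important edges and halving the rest is the scheme of Koutis~\cite{Koutis}. Our two importance tests adapt the clustering procedures of Baswana and Sen~\cite{BS} and of Miller, Peng, and Xu~\cite{MPX}.

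Our algorithms rely on large messages. For energy lower bounds with $O(\log n)$-bit messages, see~\cite{DPR}.

\section{Tools}\label{sec:tools}

Let $L=\lceil c\log n\rceil$ for a sufficiently large constant $c$. Except in the proofs of \cref{thm:main,thm:lb}, we assume $1\le\epsilon^{-2}\le 2n$. For smaller $\epsilon$, \cref{thm:terminals} follows by learning the topology. Set
\[
K=\epsilon^{-2},\qquad \delta=\frac{\epsilon}{4L+4},\qquad \eta=\frac{\delta^2}{L^6},
\]
so that $1/\eta=\tO(K)$. The analysis involves polynomially many high-probability events. We analyze each step assuming that the earlier ones succeeded, and take a union bound.

We will preserve small cuts exactly and large cuts approximately. To treat both cases together, define the increasing function
\[
g(x)=\begin{cases}x&\text{if }x\le K,\\ \ee^{\delta}x&\text{if }x>K,\end{cases}
\]
and write $x\approx y$ if $x\le g(y)$ and $y\le g(x)$. In particular,
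\begin{equation}\label{eq:close}
x\approx y\quad\text{if } x=y,\text{ or if } x>2K \text{ and } |y-x|\le\delta x/2.
\end{equation}
The iterates of $g$ satisfy
\begin{equation}\label{eq:iterate}
g^{2L+2}(x)\le(1+\epsilon)x\ \text{ for all }x\ge0,\qquad g^{2L+2}(x)=x\ \text{ for }x\le K.
\end{equation}

\subsection{Communication}

Each vertex $v$ draws an identifier $\ID(v)$ uniformly from $\{1,\dots,2n\}^L$. A \emph{clustering} is a family of disjoint vertex sets, called clusters. Each cluster has a rooted spanning tree in $G$ and an independent random string, its \emph{schedule}. All members know both. The \emph{name} of a cluster is the identifier of its root. We use the following tasks.

\begin{description}
\item[$\hear(M)$.] Some vertices are senders and some are receivers; a vertex may be both. Each sender has a message and a label, and senders with the same label share random bits. Consider a receiver whose sending neighbors have at most $M$ distinct labels. For each of these labels, it must hear some neighbor with that label. If at most $M$ of its sending neighbors have the label, it must hear all of them. With a single common label, $\hear(1)$ needs no shared bits.
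\item[$\pull$.] Each vertex has a message and lists the identifiers of at most $a$ neighbors. It must receive their messages.
\item[$\push(b)$.] Each vertex has at most $a$ packets, addressed to distinct neighbors whose identifiers it knows. If $m_v$ packets are addressed to $v$, then $v$ must receive at least $\min\{b,m_v\}$ of them.
\item[$\pushmax(b)$.] The setting is the same, and each packet is a vector of $b$ keys. Each vertex must learn the coordinatewise maximum of all packets addressed to it.
\item[$\share$.] We are given a clustering whose trees have maximum degree at most $a$. Each vertex has a message, which all members of its cluster must receive.
\item[$\announce$.] Some vertices have a message and a key from a known ordered set of size $2^{\poly\log n}$. All vertices must learn the minimum key and the message of one vertex holding it.
\end{description}

\begin{lemma}\label{lem:comm}
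For $a,b\ge1$, these tasks can be solved w.h.p.\ in $\nocd$ at the following costs.
\begin{center}\upshape
\begin{tabular}{|l|l|l|}
\hline
Task&Time&Energy\\\hline
$\hear(M)$&$\tO(M^2)$&$\tO(M^2)$\\
$\pull$, $\share$&$\tO(n)$&$\tO(a)$\\
$\push(b)$, $\pushmax(b)$&$\tO(nb)$&$\tO(a+b)$\\
$\announce$&$\tO(n)$&$\tO(1)$\\\hline
\end{tabular}
\end{center}
\end{lemma}

The proof is in \cref{app:comm}. Using $\share$, a cluster can act as one party, with its root making the random choices.

\subsection{Sampling groups of edges}

For a weighted multigraph $W$, let $\cut_W(X)$ be the total weight of the edges with exactly one endpoint in $X$. We use two known results.

\begin{fact}[Cut counting {\cite{FH,HP}}]\label{fact:count}
Let $W$ have at most $n$ vertices and positive rational weights. Let $B$ be a set of edges, none of which lies in a cut of weight less than $k$. For every $\alpha\ge1$, the cuts of weight at most $\alpha k$ have at most $n^{2\alpha}$ distinct intersections with $B$.
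\end{fact}

\begin{fact}[Vertex sparsifiers {\cite{Moitra,CLLM}}]\label{fact:moitra}
Let $J$ be a weighted graph on at most $n$ vertices and let $Z\subseteq V(J)$. For $X\subseteq Z$, put $f(X)=\min\{\cut_J(Y):Y\cap Z=X\}$. There is a weighted graph $W$ with vertex set $Z$ such that $f(X)\le\cut_W(X)\le O(\log n)f(X)$ for all $X\subseteq Z$.
\end{fact}

A \emph{blocker} of an edge $e=\{x,y\}$ of $W$ is a set of edges that meets every $x$--$y$ path with at most $2L$ edges. Let $\kappa_W(e)$ be the minimum weight of a blocker. Every blocker contains $e$, and every cut containing $e$ is a blocker. The \emph{load} of a set $A$ of edges is
\[
\tau(A)=\sum_{e\in A}\frac{w_e}{\kappa_W(e)}.
\]
Groups of small load can be sampled. The next lemma shows this for all functions whose increments are bounded by the cut functions of the groups.

\begin{lemma}\label{lem:sample}
Let $W$ have at most $n$ vertices, rational edge weights at least $2^{-L}$, and total weight at most $4^L$. Partition its edges into groups $W_1,W_2,\dots$. Let the variables $\xi_i$ be independent, with $\xi_i=1/p_i$ with probability $p_i$ and $\xi_i=0$ otherwise. Assume that for each $i$,
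\[
p_i=1\qquad\text{or}\qquad\tau(W_i)\le\eta p_i.
\]
Let $f_i:2^{V(W)}\to\mathbb Z_{\ge0}$ satisfy $f_i(\emptyset)=0$ and $|f_i(X)-f_i(Y)|\le\cut_{W_i}(X\triangle Y)$ for all $X,Y$. Then w.h.p., for all $X$ simultaneously,
\[
\Big|\sum_i(\xi_i-1)f_i(X)\Big|\le\frac{\delta}{2L}\cut_W(X).
\]
Moreover, the left side is zero whenever $\cut_W(X)<1/\eta$.
\end{lemma}

\begin{proof}
Every edge $e$ leaving $X$ has $\kappa_W(e)\le\cut_W(X)$, so
\[
f_i(X)\le\cut_{W_i}(X)\le\tau(W_i)\cut_W(X).
\]
If $\cut_W(X)<1/\eta$ and $f_i(X)\ge1$, this forces $\tau(W_i)>\eta$ and hence $p_i=1$. This proves the last statement.

For the first statement we use chaining. Fix a power of two $\theta\in[2^{-L},4^L]$, and let $\mathcal X=\{X:\cut_W(X)\le\theta\}$. Let $k$ range over the powers of two in $[2^{-L},2\theta]$. Two vertices are in the same \emph{$k$-class} if no cut of weight less than $k$ separates them. For $X,Y\in\mathcal X$, write $X\sim_kY$ if $X\triangle Y$ is a union of $k$-classes. Choose a representative in each equivalence class of $\sim_k$, and let $\pi_kX$ be the representative of $X$.

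Every $X\in\mathcal X$ is a union of $2\theta$-classes, so we may take $\pi_{2\theta}X=\emptyset$. For $k=2^{-L}$, the $k$-classes are the connected components, so $f_i(\pi_kX)=f_i(X)$. Therefore
\begin{equation}\label{eq:chain}
f_i(X)=\sum_{k\le\theta}a_{i,k}(X),\qquad\text{where } a_{i,k}(X)=f_i(\pi_kX)-f_i(\pi_{2k}X).
\end{equation}

\emph{Counting the increments.} Fix $k\le\theta$. Each $k$-class is a union of $2k$-classes, so $\pi_kX$ determines $\pi_{2k}X$. Add to $W$ a spanning tree of new edges on each $k$-class, with total new weight at most $\theta$. The set of new edges leaving $X$ determines $\pi_kX$. Apply \cref{fact:count} with $B$ the set of new edges and $\alpha=2\theta/k$. It follows that the vector $(a_{i,k}(X))_i$ takes at most $n^{4\theta/k}$ values over $X\in\mathcal X$.

\emph{Bounding one increment.} The set $Z=\pi_kX\triangle\pi_{2k}X$ is a union of $2k$-classes, and $\cut_W(Z)\le2\theta$. Every edge $e$ leaving $Z$ thus has $\kappa_W(e)<2k$. Hence
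\[
|a_{i,k}(X)|\le\cut_{W_i}(Z)\le2k\,\tau(W_i),\qquad \sum_i|a_{i,k}(X)|\le2\theta.
\]
The variables $(\xi_i-1)a_{i,k}(X)$ are independent, have mean zero, and vanish when $p_i=1$. They are bounded by $2\eta k$ in absolute value, and their variances sum to at most $4\eta k\theta$. With $\gamma=\delta/(16L^2)$, Bernstein's inequality gives
\[
\Pr\Big[\Big|\sum_i(\xi_i-1)a_{i,k}(X)\Big|>\gamma\theta\Big]
\le2\exp\Big(-\frac{\gamma^2\theta}{10\eta k}\Big)=2\exp\Big(-\frac{L^2\theta}{2560k}\Big).
\]
This permits a union bound over all increment vectors, all $k$, and all $\theta$.

Given $X$ with $\cut_W(X)>0$, choose $\theta$ with $\theta/2<\cut_W(X)\le\theta$. The sum in \eqref{eq:chain} has at most $4L$ terms, so the total error is at most $4L\gamma\theta\le\frac{\delta}{2L}\cut_W(X)$.
\end{proof}

\section{Edge sparsification}\label{sec:edges}

In this section we replace $G$ by a sparse graph whose edges are explicitly known.

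\begin{lemma}\label{lem:edges}
With $\tO(n)$ time and $\tO(K)$ energy, we can w.h.p.\ construct a spanning subgraph $G_0$ of $G$, with positive integer weights at most $8Ln$, that has the following properties.
\begin{enumerate}
\item $\cut_{G_0}(X)\approx\cut_G(X)$ for all $X\subseteq V$.
\item Each edge has an \emph{owner}: one of its endpoints, which knows the weight of the edge and the identifier of the other endpoint. Each vertex owns at most $d=\tO(K)$ edges.
\end{enumerate}
\end{lemma}

We would like to sample an edge $e$ with probability roughly $K/\kappa_G(e)$. The difficulty is that a vertex may have a few important edges among very many unimportant ones, and it knows none of them. We will label the vertices so that the unimportant neighbors have few distinct labels. Then $\hear$ can reach the important neighbors.

\paragraph{Probes.}
A \emph{probe} has a parameter $D\ge1$. At the start, every vertex is active and holds its own label, which consists of its identifier and a long random string. The string provides fresh shared bits to all later holders of the label. For $i=1,\dots,L$, step $i$ is as follows.
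\begin{enumerate}
\item Each active vertex \emph{speaks} with probability $1/D$. Let $\Lambda_i(v)$ be the set of labels held by the speaking neighbors of $v$.
\item Each label \emph{survives} this step with probability $1/2$, according to a fresh bit of its string.
\item If $v$ is active and $\Lambda_i(v)$ contains a surviving label, then $v$ holds one such label in step $i+1$. Every other active vertex $v$ stores $\Lambda_i(v)$ and \emph{retires} at the end of step $i$.
\end{enumerate}
An edge $\{u,v\}$ is \emph{exposed at $v$} if, in the step $i$ in which $v$ retires, $u$ is active and holds a label outside $\Lambda_i(v)$.

\begin{lemma}\label{lem:probe}
W.h.p., each vertex $v$ retires in some step $i$, we have $|\Lambda_i(v)|\le L$ in that step, and at most $L^2D$ edges are exposed at $v$. A probe takes $\tO(1)$ time.
\end{lemma}

\begin{proof}
A label held after step $i$ has survived steps $1,\dots,i$. So all vertices retire, except with probability $n2^{-L}$.

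Condition on the state at the start of step $i$, and fix an active vertex $v$. Given $\Lambda_i(v)$, it retires with probability $2^{-|\Lambda_i(v)|}$. This gives the bound on $|\Lambda_i(v)|$.

Let $a_\ell$ be the number of active neighbors of $v$ with label $\ell$. Independently for different labels, $\ell$ belongs to $\Lambda_i(v)$ and survives with probability
\[
\tfrac12\big(1-(1-1/D)^{a_\ell}\big)\ge\tfrac14\min\{1,a_\ell/D\}.
\]
Thus, if $\sum_\ell\min\{a_\ell,D\}>LD$, then $v$ retires with probability at most $\ee^{-L/4}$. Also, a label with $a_\ell>LD$ is missing from $\Lambda_i(v)$ with probability at most $\ee^{-L}$. So w.h.p., if $v$ retires in step $i$, the number of edges exposed at $v$ is
\[
\sum_{\ell\notin\Lambda_i(v)}a_\ell\le L\sum_\ell\min\{a_\ell,D\}\le L^2D.
\]

To implement a step, the speakers with surviving labels send them as messages in $\hear(1)$. Then all speakers run $\hear(L)$ with their labels, from which each retiring vertex $v$ learns $\Lambda_i(v)$.
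\end{proof}

We run $L$ independent probes for each power of two $D$ with $1\le D<8Ln$, in increasing order of $D$.

\begin{lemma}\label{lem:exposed}
W.h.p., every edge $e$ is exposed at an endpoint in some probe with $D<8L\kappa_G(e)$.
\end{lemma}

\begin{proof}
Let $B$ be a minimum blocker of $e=\{u,v\}$, so $1\le|B|<n$. Take the power of two $D\in[4L|B|,8L|B|)$. In one probe with this parameter, the probability that some endpoint of an edge of $B$ ever speaks is at most $2|B|L/D\le1/2$. So w.h.p.\ there is a probe in which none of them speaks.

Suppose $e$ is exposed at neither endpoint in this probe. Say $v$ retires in step $i$, and $u$ retires no earlier. Then some speaking neighbor $z$ of $v$ has the same label as $u$ in step $i$. This label traveled from its origin to each of $u$ and $z$ along $i-1$ edges, each with an endpoint that spoke. Together with $\{z,v\}$, these edges form a $u$--$v$ walk of length at most $2L$ that avoids $B$. This contradicts the definition of a blocker.
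\end{proof}

\begin{proof}[Proof of \cref{lem:edges}]
\emph{Assign} each edge to the first probe in which it is exposed, and to an endpoint at which it is exposed there, breaking ties by identifier. The \emph{record} of a vertex lists its identifier and, for every probe, its labels, its retirement step, and its stored set. The assignment of an edge can be computed from the records of its endpoints.

Let $\rho$ be the smallest power of two that is at least $16L^3/\eta$. After all probes have ended, do the following for each probe, with parameter $D$, and each step $i$ of that probe.
\begin{enumerate}
\item Each vertex that was active in step $i$ joins one of $D$ buckets uniformly at random.
\item Each vertex that retired in step $i$ \emph{selects} each bucket independently with probability $p=\min\{1,\rho/D\}$.
\item For each bucket in turn, run $\hear(3L^2)$. The vertices in the bucket send their records, using their labels from step $i$. The receivers are the vertices that selected the bucket.
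\item If $v$ hears $u$, and $\{u,v\}$ is assigned to this probe and to $v$, then $v$ becomes the owner of this edge and gives it weight $1/p$.
\end{enumerate}

Fix a vertex $v$ that retired in step $i$. By \cref{lem:probe} and a Chernoff bound, w.h.p.\ each bucket contains at most $2L^2$ neighbors $u$ for which $\{u,v\}$ is exposed at $v$. These are precisely its neighbors in the bucket with labels outside $\Lambda_i(v)$. Its other neighbors in the bucket have at most $L$ labels in total. Hence $\hear(3L^2)$ lets $v$ learn all edges exposed at $v$ that lead into a selected bucket.

Condition on the probes and on the buckets that the vertices joined. Group the edges of $G$ by their assigned probe, their assigned endpoint, and the bucket of the other endpoint. These groups are sampled independently. If a group is sampled with probability $p<1$, then by \cref{lem:exposed} its load is at most
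\[
2L^2\cdot\frac{8L}{D}\le\frac{\eta\rho}{D}=\eta p.
\]
Apply \cref{lem:sample} with $W=G$ and with the cut functions of the groups. Since $2K<1/\eta$, the first property follows from \eqref{eq:close}.

There are $\tO(1)$ probes and steps, each with $\tO(n)$ buckets. In each probe, a vertex sends in at most $L$ buckets and w.h.p.\ selects $O(\rho)=\tO(K)$ buckets. This gives the bounds on time, energy, and $d$.
\end{proof}

\section{Graph partitioning and elimination}\label{sec:partition}

Fix a set $T$ of terminals, possibly empty. We run $L$ phases, where phase $i=0,\dots,L-1$ turns $G_i$ into $G_{i+1}$. Set
\[
R=4L\lceil L^2/\eta\rceil,\qquad b=2(R+|T|+1)=\tO(K+|T|).
\]
We maintain the following invariants.
\begin{description}
\item[(I1)] $G_i$ is a connected subgraph of $G_0$ containing $T$. Its weights are positive integers at most $2^i\cdot8Ln$. Each edge keeps its owner, which knows its current weight.
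\item[(I2)] $V(G_i)$ is partitioned by a clustering whose trees lie in $G_i$ and have maximum degree at most $i(d+bL+1)$.
\end{description}
For $i=0$ the clusters are singletons. Let $n_i$ be the number of clusters of $G_i$. For a cluster $S$, let $N(S)$ be the set of its outside neighbors in $G_i$, and let $G_i^+[S]$ consist of the edges of $G_i$ with an endpoint in $S$. Vertices outside $G_i$ sleep during phase $i$.

A phase calls the tasks of \cref{lem:comm} $\tO(1)$ times, always with parameters $\tO(b)$. It therefore takes $\tO(nb)$ time and $\tO(b)$ energy.

\subsection{Hubs and satellites}

Each cluster first tries to choose a \emph{link}, which is an edge of $G_i$ leading to another cluster.

Every owner pulls the cluster names at the other ends of its edges. It then sends its identifier along each owned edge that leaves its cluster, using $\push(1)$. A cluster that receives a packet is \emph{open}, and it takes the edge of one such packet as its link. Every other cluster $S$ is \emph{closed}. Its members own all edges of $G_i^+[S]$, so they learn this graph by $\share$.

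The closed clusters then make $L$ rounds of proposals. Initially no vertex is a hub. In one round, every closed cluster $S$ without a link proposes to a uniformly random non-hub vertex of $N(S)$, if there is one. The proposals are sent by $\push(b)$. A vertex with $m$ proposals in this round accepts $\min\{b,m\}$ of them, and it becomes a \emph{hub} if it accepts $b$. An accepted cluster takes the edge carrying its proposal as its link. The closed clusters learn the acceptances and their new neighboring hubs by $\pull$ and $\share$.

Let $H$ be the final set of hubs. A \emph{satellite} is a cluster $S$ that has no link, contains no terminal, and has $N(S)\neq\emptyset$.

\begin{lemma}\label{lem:hubs}
W.h.p., the following statements hold.
\begin{enumerate}
\item $|H|\le n_i/b$, and at most $d+bL$ links of other clusters end at any one vertex.
\item Every cluster $S$ without a link has $N(S)\subseteq H$.
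\item No satellite contains a hub, and no edge of $G_i$ joins two satellites.
\end{enumerate}
\end{lemma}

\begin{proof}
Each hub accepts at least $b$ clusters, and each cluster is accepted at most once. A link of another cluster that ends at $v$ is either owned by $v$ or carries a proposal accepted by $v$. This proves the first statement.

Consider a round in which $S$ has $a>0$ vertices to choose from, and condition on the proposals of all other clusters. Suppose $a'$ of these $a$ vertices get at least $b$ proposals from the others. They become hubs whatever $S$ does. If $S$ chooses any of the remaining vertices, it is accepted. Count the number of choices of $S$ as zero once it has a link. Then its expected number of choices after the round is at most $(a'/a)(a-a')\le a/4$. After $L$ rounds the expectation is at most $n4^{-L}$, which proves the second statement.

A hub is incident to an edge owned by a vertex outside its cluster. Its cluster is therefore open and has a link. The third statement now follows from the second.
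\end{proof}

Let $U_i$ be the set of vertices of $G_i$ outside the satellites. It is nonempty and contains $H\cup T$. For a satellite $S$ and a set $X\subseteq U_i$, define
\[
f_S(X)=\min_{Y\subseteq S}\cut_{G_i^+[S]}\big((X\cap N(S))\cup Y\big).
\]
This is the cost of extending $X$ optimally into $S$. It is an integer that depends only on $X\cap N(S)$, and $f_S(\emptyset)=0$. Cut functions satisfy $\cut(A\triangle B)\le\cut(A)+\cut(B)$. Taking the symmetric difference of optimal extensions shows that $f_S$ satisfies the same inequality. Therefore
\begin{equation}\label{eq:lipschitz}
|f_S(X)-f_S(X')|\le f_S(X\triangle X').
\end{equation}

Each satellite locally computes a \emph{proxy} $W_S$ as follows. It applies \cref{fact:moitra} to $G_i^+[S]$ with $Z=N(S)$, and rounds each positive weight up to a multiple of $n^{-3}$. Rounding adds at most $1$ to a cut. It affects only sets $X$ that split $N(S)$, and these have $f_S(X)\ge1$ because $G_i^+[S]$ is connected. Hence
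\begin{equation}\label{eq:proxy}
f_S(X)\le\cut_{W_S}(X)\le L f_S(X).
\end{equation}

Let $W$ be the multigraph on $H$ whose edge set is the disjoint union of the proxies. Applying \eqref{eq:proxy} to singletons bounds its total weight by $L$ times that of $G_i$. By (I1), this is at most $8L^2n^32^L\le4^L$. So $W$ meets the weight conditions of \cref{lem:sample}.

The proxies serve only to decide which satellites may be sampled. They never replace the satellites, so the factor $L$ in \eqref{eq:proxy} does not enter the approximation ratio.

\subsection{Marking the important satellites}

No vertex knows $W$. Nevertheless, we can find a small set of satellites that includes all those of large load in $W$.

\begin{lemma}\label{lem:mark}
With $\tO(nb)$ time and $\tO(b)$ energy, we can \emph{mark} at most $R|H|$ satellites so that w.h.p.\ every satellite $S$ with $\tau(W_S)>\eta$ is marked.
\end{lemma}

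\begin{proof}
A \emph{trial at scale $k$} is the following experiment. Form a multigraph $J$ on $H$ by keeping each edge $e$ of $W$ independently with probability $1-\exp(-w_e/k)$. Each hub $z$ draws an independent integer $\sigma_z\ge0$ with $\Pr[\sigma_z\ge j]=2^{-j}$. Define the height of a hub $x$ by
\[
h(x)=\max_{z\in H}\big(\sigma_z-\dist_J(z,x)\big),
\]
where distance counts edges. If $h(x)>\sigma_x$, then $J$ has an edge $\{x,y\}$ with $h(y)=h(x)+1$. The hub $x$ chooses one such edge as its \emph{parent edge}, and marks the satellite whose proxy contains it.

Perform $\lceil L^2/\eta\rceil$ trials at each power of two $k\in[2^{-L},4^L]$. There are at most $4L$ scales and so at most $R$ trials. Each trial marks at most $|H|$ satellites.

\emph{A satellite of large load is marked.} Suppose $\tau(W_S)>\eta$. For some scale $k$, the set $A$ of edges $e\in W_S$ with $k/2<\kappa_W(e)\le k$ has load at least $\eta/(4L)$. Its weight is therefore at least $\eta k/(8L)$. In a trial at this scale, $J$ contains an edge of $A$ with probability at least $\eta/(16L)$.

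Condition on $e=\{x,y\}$ being the first such edge in a fixed order, and let $B$ be a minimum blocker of $e$. The conditioning forces no edge other than $e$ into $J$. Since $B$ has weight at most $k$, with probability at least $1/\ee$ the edge $e$ is the only edge of $B$ in $J$. Fix such a graph $J$.

For $z$ in the component of $x$, put $Z_z=\sigma_z-\dist_J(z,x)$. For every integer $j$ we have $\Pr[\sigma_z\ge j+3]\ge\frac18\Pr[\sigma_z\ge j]$. Conditioning on the other variables gives
\[
\Pr\Big[Z_z\ge3+\max_{z'\ne z}Z_{z'}\Big]\ge\frac18\Pr\Big[Z_z\ge\max_{z'\ne z}Z_{z'}\Big].
\]
Sum over $z$. With probability at least $1/8$, some $Z_z$ exceeds all the others by at least $3$. With probability at least $1/9$, this happens and all the $\sigma$ values are at most $L$. Since $x$ and $y$ are adjacent, $z$ is then the unique maximizer in the definitions of both $h(x)$ and $h(y)$.

Follow parent edges from $x$. The height rises by one at each step, so after at most $L$ steps we reach a hub $z'$ with $h(z')=\sigma_{z'}$. Then $\sigma_{z'}-\dist_J(z',x)\ge h(x)$, so $z'=z$. The same holds from $y$. Thus the parent edges contain an $x$--$y$ path with at most $2L$ edges. This path meets $B$, so it uses $e$, and $S$ is marked.

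Each trial at scale $k$ therefore marks $S$ with probability $\Omega(\eta/L)$. W.h.p.\ at least one of them does.

\emph{Implementation.} We run all trials in parallel. Each satellite samples the edges of its own proxy. Each hub $x$ stores a vector of tentative heights, one per trial, initially equal to its values $\sigma_x$.

In one iteration, the members of each satellite $S$ pull the vectors of their neighboring hubs and share them. For each $x\in N(S)$ and each trial, $S$ computes an offer. The offer is the largest tentative height of a neighbor of $x$ in $J\cap W_S$, minus one, or $-\infty$ if there is no such neighbor. It is tagged with the name of $S$. One member of $S$ that owns an edge to $x$ sends the whole vector of offers to $x$ in $\pushmax(R)$. In each trial, $x$ raises its tentative height to the best offer if that is larger. Each vertex pulls from at most $d$ hubs and sends at most $d$ packets.

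W.h.p.\ all $\sigma$ values are at most $L$, so the heights are correct after $L$ iterations. One more iteration tells each hub which satellites supply its parent edges. The satellites learn whether they are marked by $\pull$ and $\share$.
\end{proof}

\subsection{Sampling and merging}

A phase ends with two operations.

\begin{description}
\item[Sampling.] Each unmarked satellite $S$ flips a fair coin. Either its vertices are deleted, or the weights of all edges of $G_i^+[S]$ are doubled. The resulting graph is $G_{i+1}$. The members of $S$ own all these edges, so no other vertex needs to be informed.
\item[Merging.] Each cluster that is not a satellite flips a fair coin. If a cluster gets tails and its link leads to a non-satellite cluster that gets heads, then it joins that cluster. The link becomes a tree edge.
\end{description}

To implement merging, the endpoint of each link pulls the status and coin of the other cluster, and shares them. Each joining cluster sends its tree across its link using $\push(d+bL)$. By \cref{lem:hubs}, all these packets arrive. Each receiving cluster shares the trees and a fresh schedule. The joining clusters then pull and share the new tree and schedule. The remaining clusters also draw fresh schedules. All these calls to $\share$ use the old clustering. A tree degree grows by at most $d+bL+1$, so (I2) is maintained.

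For $X\subseteq U_i$, define
\[
F_i(X)=\min\{\cut_{G_i}(Y):Y\cap U_i=X\},\qquad
F'_i(X)=\min\{\cut_{G_{i+1}}(Y):Y\cap U_i=X\}.
\]

\begin{lemma}\label{lem:phase}
W.h.p., $F_i(X)\approx F'_i(X)$ for all $X\subseteq U_i$, and $G_{i+1}$ satisfies {\upshape(I1)}.
\end{lemma}

\begin{proof}
Let $\xi_S=1$ for a marked satellite. For an unmarked one, let $\xi_S\in\{0,2\}$ be the factor applied to its weights. The satellites are pairwise nonadjacent, so
\[
F_i(X)=\cut_{G_i[U_i]}(X)+\sum_Sf_S(X),\qquad
F'_i(X)=\cut_{G_i[U_i]}(X)+\sum_S\xi_Sf_S(X).
\]
Condition on the marking. Then the $\xi_S$ are independent, and we apply \cref{lem:sample} to the groups $W_S$ and the functions $f_S$. The condition on the functions follows from \eqref{eq:lipschitz} and \eqref{eq:proxy}.

An unmarked satellite has $p_S=1/2$ and $\tau(W_S)\le\eta=2\eta p_S$, so we use \cref{lem:sample} with $2\eta$ in place of $\eta$. Its proof is unchanged, except that $2560$ becomes $5120$ and exactness holds for $\cut_W(X)<1/(2\eta)$.

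By \eqref{eq:proxy}, $\cut_W(X)\le LF_i(X)$. Hence $|F'_i(X)-F_i(X)|\le\delta F_i(X)/2$. If $F_i(X)\le2K$, then $\cut_W(X)\le2LK<1/(2\eta)$, and so $F'_i(X)=F_i(X)$. The first claim follows from \eqref{eq:close}.

Since $G_i$ is connected, $F_i$ is positive on every nonempty proper subset of $U_i$. The same is then true of $F'_i$, so $U_i$ lies in one component of $G_{i+1}$. Every surviving satellite is connected and adjacent to $U_i$. Thus $G_{i+1}$ is connected. The other parts of (I1) hold by construction.
\end{proof}

\begin{lemma}\label{lem:final}
W.h.p., $G_L$ consists of one cluster. We can run all phases and let every vertex of $G$ learn $G_L$ with $\tO(K+|T|)$ energy and $\tO(n(K+|T|))$ time.
\end{lemma}

\begin{proof}
Suppose $n_i\ge2$. Then $N(S)\neq\emptyset$ for every cluster $S$. An unmarked satellite is deleted with probability $1/2$. A cluster whose link leads to a non-satellite joins that cluster with probability $1/4$. Every other cluster is of one of three kinds.
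\begin{itemize}
\item It is a marked satellite. There are at most $R|H|$ of these.
\item Its link leads to a satellite. Then it contains a hub, so there are at most $|H|$ of these.
\item It has no link and contains a terminal. Such a cluster exists only if $H\ne\emptyset$, so there are at most $|T||H|$ of these.
\end{itemize}
Their total number is at most $(R+1+|T|)n_i/b=n_i/2$. So the expectation of $n_{i+1}$ is at most $\frac78n_i$, and that of $n_{i+1}-1$ is at most $\frac78(n_i-1)$. If $n_i=1$, the phase changes neither the graph nor the cluster. Apart from the failure events already considered, $n_L>1$ thus has probability at most $n(7/8)^L$.

The last cluster contains the owners of all edges of $G_L$. It learns $G_L$ by $\share$, and its root sends $G_L$ to all of $G$ by $\announce$. The costs follow from \cref{lem:edges} and the cost of a phase.
\end{proof}

\section{Minimum cut}\label{sec:cut}

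\paragraph{Lifting a cut.}
Suppose each vertex of $G_{i+1}$ knows whether it belongs to a set $X_{i+1}$. The \emph{lift} $X_i\subseteq V(G_i)$ agrees with $X_{i+1}$ on $U_i$ and is extended optimally into every satellite of phase $i$, whether or not that satellite was deleted. The satellites compute it by pulling the sides of their hubs and running $\share$ with the clustering of phase $i$. By \cref{lem:phase},
\begin{equation}\label{eq:lift}
\cut_{G_i}(X_i)=F_i(X_{i+1}\cap U_i)\le g\big(F'_i(X_{i+1}\cap U_i)\big)\le g\big(\cut_{G_{i+1}}(X_{i+1})\big).
\end{equation}
Lifting through all phases stays within the costs of \cref{lem:final}.

\subsection{Terminal cuts and \texorpdfstring{$s$--$t$}{s-t} minimum cut}

For a graph $J$ containing $T$ and a set $A\subseteq T$, let $\mc_J(A)=\min\{\cut_J(X):X\cap T=A\}$.

\begin{proof}[Proof of \cref{thm:terminals}(1)]
Since $T\subseteq U_i$, the numbers $\mc_{G_i}(A)$ and $\mc_{G_{i+1}}(A)$ are the minima of $F_i$ and $F'_i$ over the same family of sets. As $g$ is increasing, \cref{lem:phase} gives $\mc_{G_i}(A)\approx\mc_{G_{i+1}}(A)$. Similarly, $\mc_G(A)\approx\mc_{G_0}(A)$. Hence
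\begin{equation}\label{eq:terminal}
\mc_G(A)\le g^{L+1}(\mc_{G_L}(A))\le g^{2L+2}(\mc_G(A)).
\end{equation}
Every vertex can compute the middle term by \cref{lem:final}. Now apply \eqref{eq:iterate}.
\end{proof}

\begin{lemma}\label{lem:st}
Let $\lambda$ be the $s$--$t$ minimum cut size. With $\tO(K)$ energy and $\tO(nK)$ time, we can w.h.p.\ find an $s$--$t$ cut $X$ and a number $\tilde\lambda$, known to all vertices, such that
\[
\lambda\le\cut_G(X)\le\tilde\lambda\le g^{2L+2}(\lambda).
\]
\end{lemma}

\begin{proof}
Take $T=\{s,t\}$. All vertices compute the same minimum $s$--$t$ cut $X_L$ of $G_L$ and set $\tilde\lambda=g^{L+1}(\cut_{G_L}(X_L))$. Lift $X_L$ repeatedly to obtain $X=X_0$. The terminals keep their sides. The inequalities follow from \eqref{eq:lift}, \cref{lem:edges}, and \eqref{eq:terminal}.
\end{proof}

\subsection{Global minimum cut}

One side of a global minimum cut may lie inside a satellite that is deleted. Each satellite therefore remembers its best internal cut.

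\begin{lemma}\label{lem:global}
The statement of \cref{lem:st} also holds for the global minimum cut.
\end{lemma}

\begin{proof}
Take $T=\emptyset$. For a satellite $S$ of phase $i$, let
\[
\mu(S)=\min\{\cut_{G_i}(Y):\emptyset\ne Y\subseteq S\},
\]
which $S$ computes locally. For $i<L$, let $\mu_i$ be the minimum of $\mu(S)$ over the satellites of phase $i$. Let $\lambda_i$ be the minimum cut size of $G_i$, and put $\mu_L=\lambda_L$. A minimum over the empty set is $\infty$. We use the following observation.
\begin{quote}
($*$) A cut of $G_i$ or $G_{i+1}$ with two nonempty sides that does not split $U_i$ has weight at least $\mu_i$.
\end{quote}
Indeed, let $X$ be the side disjoint from $U_i$. The satellites are pairwise nonadjacent, so $\cut(X)=\sum_S\cut(X\cap S)$. Some $X\cap S$ is nonempty, and the weights at a surviving satellite do not decrease.

Let $a=\min_{0\le i\le L}g^i(\mu_i)$, and let $j$ be the smallest index attaining this minimum. All vertices learn $a$, $j$, and the name of a cluster attaining $\mu_j$ by one call to $\announce$. A key is specified by a phase number, an integer at most $4^L$, and a name. We set $\tilde\lambda=g(a)$.

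\emph{The value.} We have $\lambda_0\le g(\lambda)$. Suppose $i<L$ and $\lambda_i\le g^{i+1}(\lambda)$, and take a minimum cut of $G_i$. If it does not split $U_i$, then $\mu_i\le\lambda_i$ by ($*$). If it does, then $\lambda_{i+1}\le g(\lambda_i)$ by \cref{lem:phase}. By induction, $\mu_i\le g^{i+1}(\lambda)$ for some $i\le L$. Therefore $\tilde\lambda\le g^{2L+2}(\lambda)$.

\emph{The cut.} The chosen cluster selects a set $X_j$ of its members that attains $\mu_j$. Lift it to $X_{j-1},\dots,X_0$. By \eqref{eq:lift}, $g^i(\cut_{G_i}(X_i))\le a$ for all $i\le j$. In particular, $\cut_G(X_0)\le\tilde\lambda$.

It remains to check that both sides stay nonempty. This holds for $X_j$. Suppose it holds for $X_{i+1}$, where $i<j$. If $X_{i+1}$ did not split $U_i$, then ($*$) would give
\[
g^i(\mu_i)\le g^{i+1}(\cut_{G_{i+1}}(X_{i+1}))\le a,
\]
contrary to the choice of $j$. So $X_{i+1}$ splits $U_i$, and hence so does $X_i$.
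\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Run the algorithm of \cref{lem:st} or \cref{lem:global} with accuracy $1$. By \eqref{eq:iterate}, all vertices learn a number $\hat\lambda\in[\lambda,2\lambda]$ with $\tO(1)$ energy. Run it again with accuracy $\epsilon'=\max\{\epsilon,\hat\lambda^{-1/2}\}$. This run has $K=\min\{\epsilon^{-2},\hat\lambda\}\le2n$, which gives the stated costs. If $\epsilon'=\epsilon$, the output is a $(1+\epsilon)$-approximation. Otherwise $K\ge\lambda$, and the output is exact by \eqref{eq:iterate}.
\end{proof}

\subsection{Lower bounds}\label{sec:lb}

We simulate a radio algorithm by a decision tree that reads $O(1)$ input bits, in expectation, for each listening round of certain vertices. We then apply the standard lower bound for detecting a biased coin.

\begin{lemma}\label{lem:coins}
Let $\mathcal D_0$ be the uniform distribution on a finite set of bits. Let $\mathcal D_1$ be the product distribution in which the bits of a fixed subset $B$ equal $1$ with probability $1/2-\gamma$, where $0<\gamma\le1/4$, and the other bits are uniform. A randomized decision tree that distinguishes $\mathcal D_0$ from $\mathcal D_1$ with constant advantage reads $\Omega(\gamma^{-2})$ bits of $B$ in expectation under $\mathcal D_0$.
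\end{lemma}

\begin{proof}
Let $q$ be this expectation, counting each bit at most once. By the chain rule, the relative entropy of the transcript under $\mathcal D_0$ with respect to the transcript under $\mathcal D_1$ is $\frac q2\ln\frac1{1-4\gamma^2}=O(q\gamma^2)$. By Pinsker's inequality it is $\Omega(1)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lb}]
Let $\mathcal E$ be the energy of the algorithm. We enforce this bound on all inputs by putting a vertex to sleep when its budget runs out. Put $\gamma=10\max\{\epsilon,\sqrt{(\ln m)/m}\}\le1/4$. We show $\mathcal E=\Omega(\gamma^{-2})$.

Both constructions have vertices $v_1,\dots,v_m$ and a vertex $s$ adjacent to all other vertices. Thus $n$ and $\Delta=n-1$ reveal nothing. The decision tree draws the random bits of all devices in advance and uses the output of $s$.

\emph{Global minimum cut.} There is one input bit for each pair $\{v_i,v_j\}$, indicating whether it is an edge. The remaining $n-m-1\ge m$ vertices form a clique. Under $\mathcal D_0$ all bits are uniform. For $1\le j\le m$, under $\mathcal D_j$ the pairs containing $v_j$ have probability $1/2-\gamma$.

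In these graphs $\lambda$ equals the minimum degree $r$. Indeed, a side of size $x\ge1$ that avoids $s$ has at least $x\max\{1,r-x+1\}\ge r$ outgoing edges. By Hoeffding's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:gap}
|\lambda-m/2|\le\gamma m/4\ \text{ under }\mathcal D_0,\qquad
|\lambda-(1/2-\gamma)m|\le\gamma m/4\ \text{ under }\mathcal D_j.
\end{equation}
Both ranges lie in $[m/8,m]$, and they are separated by a factor of at least $1+\gamma>\frac{1+\epsilon}{1-\epsilon}$. So the algorithm distinguishes $\mathcal D_0$ from each $\mathcal D_j$.

The decision tree maintains the states of all vertices. When $v_i$ listens, the tree reads the unread bits between $v_i$ and the current transmitters one at a time. It stops when it knows two transmitting neighbors of $v_i$ or has no more bits to read. This determines what $v_i$ hears. Other listeners require no reads.

In total the tree reads at most $2m\mathcal E$ ones. Under $\mathcal D_0$ it therefore reads at most $4m\mathcal E$ bits in expectation. Each bit is biased in only two of the distributions $\mathcal D_j$. Summing \cref{lem:coins} over $j$ gives $8m\mathcal E=\Omega(m\gamma^{-2})$.

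\emph{$s$--$t$ minimum cut.} We use a random version of the graph $K_{2,m}$ considered in~\cite{Chang}. There is one bit $x_i$ for each $v_i$, indicating whether $v_i$ is adjacent to $t$. There are no other edges apart from those at $s$. Then $\lambda=1+\sum_ix_i$. Let all bits be biased under $\mathcal D_1$. Again \eqref{eq:gap} holds, so the algorithm distinguishes $\mathcal D_0$ from $\mathcal D_1$.

The tree maintains two states for each $v_i$, one for each value of $x_i$, and the true state of every other vertex. Both states of $v_i$ can be updated from the transmissions of $s$ and $t$, so reads are needed only when $s$ or $t$ listens. In such a round, whether $v_i$ is a transmitting neighbor of the listener is a known function of $x_i$. The tree reads unread bits on which this function is nonconstant, until it knows two transmitting neighbors or no such bit remains. If the unique transmitting neighbor is some $v_i$, the tree also reads $x_i$ to determine the message.

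Under $\mathcal D_0$, each read of the first kind finds a transmitting neighbor with probability $1/2$. The vertices $s$ and $t$ listen at most $2\mathcal E$ times in total, so the expected number of reads is at most $10\mathcal E$. Now apply \cref{lem:coins}.
\end{proof}

\section{Effective resistance}\label{sec:resistance}

For a weighted graph $W$ and a function $\phi:V(W)\to\mathbb R$, let
\[
Q_W(\phi)=\sum_{e=\{x,y\}}w_e(\phi(x)-\phi(y))^2.
\]
The effective resistance between $s$ and $t$ is the reciprocal of $\min\{Q_W(\phi):\phi(s)=1,\ \phi(t)=0\}$. We run the same algorithm with different proxies. The analysis uses the following counterpart of \cref{lem:sample}.

\begin{lemma}\label{lem:spectral}
Let $W$, $W_i$, and $\xi_i$ be as in \cref{lem:sample}, but assume only that $p_i=1$ or $\tau(W_i)\le2\eta p_i$. Let $q_i$ be quadratic forms with $0\le q_i\le Q_{W_i}$. Then w.h.p., for all $\phi$,
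\[
\Big|\sum_i(\xi_i-1)q_i(\phi)\Big|\le\frac\delta4Q_W(\phi).
\]
\end{lemma}

\begin{proof}
Fix $\phi$ and an edge $e=\{x,y\}$. The edges across which $\phi$ changes by at least $|\phi(x)-\phi(y)|/(2L)$ form a blocker of $e$. Hence $(\phi(x)-\phi(y))^2\le4L^2Q_W(\phi)/\kappa_W(e)$. Summing over $W_i$ gives $q_i\le4L^2\tau(W_i)Q_W$.

Work modulo the kernel of $Q_W$, in coordinates where $Q_W$ is the identity. The matrices of the $q_i$ are positive semidefinite, and their sum is at most the identity. So the matrices of $(\xi_i-1)q_i$ have norm at most $8L^2\eta$, and the sum of their expected squares also has norm at most $8L^2\eta$. By the matrix Bernstein inequality~\cite{Tropp}, their sum has norm greater than $\delta/4$ with probability at most $2n\exp(-\Omega(\delta^2/(L^2\eta)))=2n\exp(-\Omega(L^4))$.
\end{proof}

\begin{proof}[Proof of \cref{thm:terminals}(2)]
Apply \cref{lem:spectral} to the groups in the proof of \cref{lem:edges}. It shows that $Q_{G_0}$ and $Q_G$ are within a factor $\ee^\delta$ of each other.

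For a satellite $S$ of phase $i$ and a function $\phi$ on $N(S)$, let $q_S(\phi)$ be the minimum of $Q_{G_i^+[S]}$ over all extensions of $\phi$ into $S$. A Schur complement of a Laplacian is a Laplacian, so $q_S$ is the quadratic form of a weighted graph on $N(S)$. Round its weights up to multiples of $n^{-3}$ and use the result as the proxy $W_S$.

The graph $G_i^+[S]$ is connected and has weights at least $1$. Cauchy--Schwarz along a path gives $(\phi(x)-\phi(y))^2\le n\,q_S(\phi)$ for all $x,y\in N(S)$. Summing over the at most $n^2$ rounded edges yields
\[
q_S\le Q_{W_S}\le2q_S.
\]
Evaluating this at indicators of single hubs shows that the total weight of $W$ is at most twice that of $G_i$. Thus \cref{lem:mark} applies unchanged.

For a function $\phi$ on $U_i$, the minima of $Q_{G_i}$ and $Q_{G_{i+1}}$ over all extensions of $\phi$ are, respectively,
\[
Q_{G_i[U_i]}(\phi)+\sum_Sq_S(\phi)\qquad\text{and}\qquad Q_{G_i[U_i]}(\phi)+\sum_S\xi_Sq_S(\phi).
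\]
By \cref{lem:spectral}, they differ by at most $\frac\delta2\sum_Sq_S(\phi)$, so they are within a factor $\ee^\delta$. In particular, the second is positive for every nonconstant $\phi$. It follows as in \cref{lem:phase} that $G_{i+1}$ is connected. So the invariants and \cref{lem:final} continue to hold. Since $T\subseteq U_i$ in every phase, effective resistances between terminals in $G$ and $G_L$ are within a factor $\ee^{(L+1)\delta}\le1+\epsilon$.
\end{proof}

In the $s$--$t$ construction of \cref{sec:lb}, the effective resistance between $s$ and $t$ is $2/(\lambda+1)$. Its values in the two ranges of \eqref{eq:gap} are separated by a factor of at least $1+\gamma/2>\frac{1+\epsilon}{1-\epsilon}$. Hence, for $\epsilon\le1/40$, approximating one effective resistance requires $\Omega(\min\{n/\log n,\epsilon^{-2}\})$ energy.

\appendix

\section{Algorithms for the communication tasks}\label{app:comm}

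We prove \cref{lem:comm} one task at a time. Every transmission names its sender and, where relevant, its addressee or cluster. A listener discards messages that are not meant for it.

\paragraph{The task $\hear$.}
We modify the decay procedure of~\cite{BGI}. For each $j=1,\dots,\lceil\log n\rceil+1$, run $M^2L$ rounds. In a round, each label is switched on with probability $1/M$, using its shared bits. A sender whose label is on transmits with probability $2^{-j}$, using a private coin. A receiver listens whenever it does not transmit.

Fix a receiver $v$ whose sending neighbors have at most $M$ labels, and a label held by $r\ge1$ of them. Take $j$ with $r<2^j\le2r$. In one round, $v$ hears a given one of these $r$ neighbors with probability at least
\[
\frac1M\cdot\frac1\ee\cdot2^{-j}(1-2^{-j})^r\ge\frac1{2\ee^2Mr}.
\]
The factors account for this label being on, the other labels being off, the given neighbor transmitting, and the other $r-1$ holders and $v$ staying silent. The $r$ events are disjoint. So $v$ hears the label with probability $\Omega(1/M)$ per round. If $r\le M$, it hears each holder with probability $\Omega(1/M^2)$ per round. Both requirements therefore hold w.h.p.

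\paragraph{The task $\pull$.}
Divide time into $L$ blocks of $2n$ windows each. In block $j$, the window of $v$ is given by the $j$th coordinate of $\ID(v)$. A window of $v$ is \emph{private} if it belongs to no other vertex. This happens with probability at least $1/2$ in each block, so w.h.p.\ every vertex has a private window. This event depends only on the identifiers.

For $\pull$, each window is one round. A vertex transmits in its own windows, and otherwise listens in the windows of the vertices on its list. It hears each of them in a private window. The time is $2nL$, and the energy is at most $(a+1)L$.

\paragraph{The task $\push$.}
Use the same blocks with longer windows. For each $j=0,\dots,\lceil\log n\rceil$, a window contains $L$ attempts of $2b$ rounds each. A vertex $v$ listens throughout its windows. In an attempt with parameter $j$ in a window of $v$, each packet addressed to $v$ is sent with probability $2^{-j}$, in a uniformly random round of the attempt. A vertex with several duties in one round performs any one of them. No such conflict occurs in a private window. The time is $\tO(nb)$, and the energy is $\tO(a+b)$.

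We prove a stronger property than the task requires.
\begin{quote}
(P) Fix a nonempty set $A$ of packets addressed to $v$ with $|A|\ge m_v/(2b)$. Then w.h.p.\ $v$ receives a packet of $A$.
\end{quote}
Consider a private window of $v$ and the least $j\ge0$ with $m_v2^{-j}\le b$. Then $|A|2^{-j}\ge1/4$, so in one attempt some packet of $A$ is sent with probability at least $1-\ee^{-1/4}$. Condition on the first such packet in a fixed order, and on its round. The expected number of other packets in that round is at most $m_v2^{-j}/(2b)\le1/2$. Each of the $L$ attempts thus succeeds with constant probability, which proves (P).

If $m_v\le b$, apply (P) to each single packet. Otherwise, apply it to $b$ disjoint sets of $\lfloor m_v/b\rfloor$ packets. In both cases $v$ receives at least $\min\{b,m_v\}$ packets.

\paragraph{The task $\pushmax$.}
We alternate sampling and filtering, in the style of~\cite{Clarkson}. Initially all packets are \emph{live}. In one iteration, run $\push(b)$ on the live packets. Each receiver stores the coordinatewise maximum of all packets it has received so far, and the senders pull these vectors. A packet stays live only if it exceeds the stored vector of its addressee in some coordinate.

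Suppose $m\ge1$ live packets are addressed to $v$. By (P), for each coordinate, $v$ receives one of the $\lceil m/(2b)\rceil$ live packets that are largest in that coordinate. Afterwards, fewer than $m/(2b)$ packets exceed the stored value in that coordinate. So fewer than $m/2$ packets stay live. After $\lceil\log n\rceil+1$ iterations none is live, and all stored vectors are correct.

\paragraph{The task $\share$.}
For $j=0,\dots,\lfloor\log n\rfloor$ in turn, handle the clusters $S$ with $2^j\le|S|<2^{j+1}$. There are at most $n/2^j$ of them. Use $L$ blocks, each with $\lceil2n/2^j\rceil$ windows of $2^{j+3}$ rounds. In each block, every cluster picks a uniformly random window according to its schedule. W.h.p.\ each cluster has a window to itself. This event depends only on the clustering, so schedules can be reused.

In each of its windows, a cluster passes a token twice around an Euler tour of its tree. This takes $4(|S|-1)$ rounds. The token collects the messages on the first tour and delivers them on the second. Every member knows the tree, so it wakes only when the tour enters or leaves it. The time is $O(nL\log n)$, and the energy is $O(aL)$.

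\paragraph{The task $\announce$.}
By~\cite{CDHHLP}, with $\tO(n)$ time and $\tO(1)$ energy the vertices can w.h.p.\ compute layer numbers in $\{0,\dots,n-1\}$ with two properties. Exactly one vertex is in layer $0$, and every vertex in a layer $i>0$ has a neighbor in layer $i-1$.

To test whether some vertex has a given property, go through the layers in decreasing order. The vertices of layer $i$ that have the property, or have received a message, send one message to layer $i-1$ using $\hear(1)$. The vertex of layer $0$ then distributes the outcome through the layers in increasing order. Each vertex takes part in $O(1)$ calls to $\hear(1)$. Binary search with $\poly\log n$ such tests finds the minimum key. One more test delivers the message of a vertex that holds it. \qed

\end{document}
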